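\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ms}{\mathfrak s}

\title{Lattice points in sums of polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Haase, Nill, Paffenholz and Santos showed that if the normal fan of a
  lattice polygon $P$ refines that of a lattice polygon $Q$, then each
  lattice point of $P+Q$ splits into a lattice point of $P$ plus a
  lattice point of $Q$.

  We give a simpler proof. It consists of choosing one extremal segment
  and rounding up one fraction.
\end{abstract}

\maketitle

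\section{Introduction}
\noindent
Adding two polygons is easy, and so is adding their lattice points.
The trouble begins when one asks whether the two operations agree.

By a lattice polygon we mean the convex hull of a nonempty finite
subset of $\Z^2$, so points and segments are allowed. For two such
polygons $P$ and $Q$, the question is whether the map
\[
  \ms\colon (P\cap\Z^2)\times(Q\cap\Z^2)\longrightarrow (P+Q)\cap\Z^2,
  \qquad (m,n)\longmapsto m+n,
\]
is onto. The same question makes sense in every dimension. In toric
geometry it asks whether the sections of a tensor product of two line
bundles are spanned by products of sections. Oda~\cite{Oda97} raised it
for an ample and a nef bundle on a smooth projective toric variety. In
terms of polytopes, the expected answer is the following.

\begin{conjecture}[Oda]
  The map $\ms$ is onto whenever $P$ is a smooth lattice polytope and
  $Q$ is a lattice polytope whose normal fan is refined by that of $P$.
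\end{conjecture}

Smooth means that the primitive edge vectors at each vertex form a
lattice basis. The planar case was settled by Fakhruddin~\cite{Fak02}
and by Ogata~\cite{Oga06}. Haase, Nill, Paffenholz and
Santos~\cite{HNPS08} then found that smoothness plays no role in the
plane. Theirs is the theorem we prove here.

\begin{theorem}\label{thm:main}
  If $P$ and $Q$ are lattice polygons and the normal fan of $P$ refines
  that of $Q$, then $\ms$ is surjective.
\end{theorem}

The proof in~\cite{HNPS08} is the simplest earlier one we know of. Its
main step is a structure theorem: if two lattice polygons meet but
share no lattice point, then their intersection is a quadrilateral.
This is shown by an induction that shrinks one polygon while preserving
the number of sides of the intersection. Codenotti and
Santos~\cite{CS19} obtained a stronger result, a unimodular cover of
the Cayley sum of $P$ and $Q$, by a longer argument.

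Our proof needs no structure theorem and never modifies the polygons.
It looks only at two edges of $P$ and one segment that crosses both.
It is self-contained, and uses neither triangulations nor Pick's
formula. We keep three ideas from~\cite{HNPS08}: the translation into
a statement about intersections, which is attributed there to
Howard~\cite{How07}; the use of a strip of lattice width one; and the
closing comparison of two parallel edges inside a wedge. Trading a
segment for another side of a lattice triangle, as we do in
Section~\ref{sec:last}, is a step in the style of Euclid's algorithm,
and a move of this kind also occurs in~\cite{CS19}.

Some condition on the fans is needed. If $P$ and $Q$ are the segments
from the origin to $(1,1)$ and to $(1,-1)$, then $\ms$ misses $(1,0)$.
The theorem also fails in dimension three: if $P=Q$ is the tetrahedron
with vertices $0$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, then $\ms$ misses
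$(1,1,1)$. Still, the planar result is useful there. It enters the
recent proof by Curtis and Liu~\cite{CL26} that smooth $3$-polytopes
have the integer decomposition property.

\section{The last crossing segment lies on the boundary}\label{sec:last}

A \emph{lattice segment} joins two distinct lattice points. It is
\emph{primitive} if it contains no others. Two lattice segments that
meet without sharing a lattice point must \emph{cross}: they meet in a
point interior to both, and they are not parallel, since the overlap of
collinear segments contains an endpoint of one of them.

\begin{proposition}\label{prop:last}
  Let $P$ and $R$ be lattice polygons with no common lattice point. Let
  $e\ne e'$ be edges of $P$, and let $v$ be an endpoint of $e$. Among
  the primitive segments in $R$ that meet both $e$ and $e'$, let
  $[a,b]$ be one that meets $e$ closest to $v$. Then no point of $R$
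  lies strictly on the same side of the line $ab$ as $v$.
\end{proposition}

\begin{proof}
  Both edges cross $[a,b]$. Choose affine lattice coordinates $(x,y)$
  in which $a=(0,0)$, $b=(1,0)$, and $v$ lies above the $x$-axis.
  Suppose that $R$ has a vertex $(p,h)$ with $h\ge1$. The triangle with
  vertices $a$, $b$, $(p,h)$ meets the line $y=1$ in the interval
  $p/h\le x\le (p+h-1)/h$. So $R$ contains the lattice point
  \[
    c=\bigl(\lceil p/h\rceil,\,1\bigr).
  \]

  The edges $e$ and $e'$ cross the $x$-axis and end in lattice points,
  so both reach the line $y=1$. On that line $c$ cannot lie between
  them, because $c\notin P$. Thus $c$ is to the left of both or to the
  right of both. In the first case $[c,b]$ crosses both edges, and in
  the second case $[c,a]$ does; see Figure~\ref{fig:step}. This new
  segment lies in $R$, and it is primitive because it has height one.
  It meets $e$ above the $x$-axis, hence closer to $v$ than $[a,b]$
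  does. This is a contradiction.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=2.4cm,y=1cm]
    \fill[black!8] (0,0) -- (1,0) -- (-1,3) -- cycle;
    \fill[black!22] (0,-1) -- (1,2) -- (1,1) -- (0,-2) -- cycle;
    \draw[dotted] (-1.2,0) -- (1.5,0) node[right] {$y=0$};
    \draw[dotted] (-1.2,1) -- (1.5,1) node[right] {$y=1$};
    \draw (0,0) -- (-1,3) -- (1,0);
    \draw[thick] (0,-1) -- (1,2);
    \draw[thick] (0,-2) -- (1,1);
    \draw[very thick] (0,0) -- (1,0);
    \draw[very thick,dashed] (0,1) -- (1,0);
    \fill (0,0) circle (2pt) node[below left] {$a$};
    \fill (1,0) circle (2pt) node[below right] {$b$};
    \fill (0,1) circle (2pt) node[above left] {$c$};
    \fill (-1,3) circle (2pt) node[left] {$(p,h)$};
    \fill (1,2) circle (2pt) node[above right] {$v$};
    \node at (0.72,1.6) {$e$};
    \node at (0.45,-1.15) {$e'$};
    \node at (0.17,-1) {$P$};
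  \end{tikzpicture}
  \caption{If $R$ rises above $[a,b]$, then the dashed segment crosses
    $e$ and $e'$ higher up.}
  \label{fig:step}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}

Fix a lattice point $z\in P+Q$ and put $R=z-Q$. Then $P$ meets $R$, and
any lattice point $m\in P\cap R$ gives the desired splitting
$z=m+(z-m)$. The hypothesis on the fans says that every outer edge
normal of $Q$ is an outer edge normal of $P$. (A segment counts as an
edge of itself, with two opposite outer normals.) So it is enough to
prove the following form of the theorem.

\begin{theorem}\label{thm:meet}
  Let $P$ and $R$ be lattice polygons such that, for each edge of $R$,
  there is an edge of $P$ with the opposite outer normal. If $P$ and
  $R$ meet, then they share a lattice point.
\end{theorem}

\begin{proof}
  Suppose they share none. Then $R$ is not a point. Also, $P$ is
  two-dimensional, since otherwise $P$ and $R$ would lie on one line
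  and their overlap would contain a vertex of one of them. As $P$ meets
  $R$ but is not contained in it, $P$ meets some primitive segment in
  the boundary of $R$. Both ends of that segment lie outside $P$, so it
  crosses two different edges $e$ and $e'$ of $P$.

  Let $v$ be an endpoint of $e$ at maximal distance from the line
  spanned by $e'$. Take $[a,b]$ and the coordinates from
  Proposition~\ref{prop:last} and its proof. Then $R$ lies in the
  half-plane $y\le0$ and contains $[a,b]$, so it has a horizontal top
  edge. By hypothesis, $P$ has a horizontal bottom edge. This edge has
  length at least $1$, and it lies below the $x$-axis because $e$
  crosses that axis.

  But $P$ is too narrow there. It lies in the wedge (or strip) between
  the lines spanned by $e$ and $e'$. At height $0$ the horizontal width
  of this wedge is less than $1$, because both lines pass strictly
  between $a$ and $b$. By the choice of $v$, the two lines are parallel
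  or move apart as $y$ increases, so the width is no larger at negative
  heights. Hence the bottom edge of $P$ has length less than $1$, a
  contradiction.
\end{proof}

\begin{remark}
  The last paragraph rules out every horizontal lattice segment in $P$
  at height at most $0$, and $P$ reaches down at least to height $-1$.
  So Theorem~\ref{thm:main} holds, with the same proof, under a weaker
  assumption: for each edge of $Q$, with primitive outer normal $u$,
  the polygon $P$ contains a parallel lattice segment on which $u$ is
  within $1$ of its maximum over $P$. This is the assumption that
  Curtis and Liu~\cite{CL26} extract from the argument
  in~\cite{HNPS08}.
\end{remark}

\end{document}
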